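\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainprob}{Problem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\mathcal E}

\begin{document}

\title[The index conjecture for Schubert varieties]{Shokurov's index conjecture for Kac--Moody Schubert varieties}
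\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shokurov's index conjecture for the Schubert varieties of all Kac--Moody groups: at a $\QQ$-Gorenstein point, the Cartier index of the canonical divisor is bounded by an explicit function of the dimension and of the denominator of the minimal log discrepancy. We also give a combinatorial formula for the minimal log discrepancy at every such point, and prove the ascending chain condition for boundaries supported on Schubert divisors. Finally, both finiteness statements hold for any variety with a log Fano resolution of bounded complexity, with no group action required.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be the complex Kac--Moody group of an arbitrary generalised Cartan matrix, with Borel subgroup $B$, standard parabolic subgroup $P$ and Weyl group $W$. This paper concerns the singularities of the Schubert varieties
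\[
X_{w,P}=\overline{BwP/P},\qquad w\in W^P .
\]
Each of them is a normal projective variety of dimension $\ell(w)$ with rational singularities \cite{Kumar}. Since the entries of the Cartan matrix can be arbitrarily large, the Schubert varieties of a given dimension $n\geq 2$ form an unbounded family.

A closed point $p$ of a normal variety $X$ at which $K_X$ is $\QQ$-Cartier has two basic invariants. One is the minimal log discrepancy $\mld_p(X)$. The other is the index $\ind_p(X)$, the least $r\geq1$ such that $rK_X$ is Cartier near $p$. Shokurov proposed the following two statements about them, see \cite[Question~5.2]{Kawakita} and \cite{Shokurov}.

\begin{mainprob}\label{problem}
Fix the dimension $n$ of $X$.
\begin{enumerate}
\item (Index conjecture.) Is $\ind_p(X)$ bounded in terms of $n$ and $\mld_p(X)$?
\item (ACC conjecture.) If the coefficients of $D$ lie in a fixed subset of $[0,1]$ satisfying the descending chain condition, do the numbers $\mld_p(X,D)$ satisfy the ascending chain condition?
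\end{enumerate}
\end{mainprob}

\noindent The index conjecture is known for surfaces \cite{ChenHan} and for canonical threefolds \cite{Kawakita}. In arbitrary dimension it has been proved for toric singularities by Ambro \cite{Ambro09} and for quotient singularities by Nakamura and Shibata \cite{NS25}. The latter authors recently disproved it for log canonical singularities \cite{NS26}, which leaves the klt case. The ACC conjecture is known, among other cases, for surfaces \cite{Alexeev}, toric pairs \cite{Borisov,Ambro06} and exceptional singularities \cite{HLS}. Results under boundedness hypotheses are in \cite{Nakamura,ChenLin}.

Here we answer both parts of Problem~\ref{problem} affirmatively for Schubert varieties of all Kac--Moody types, with $B$-stable boundaries. The bound on the index is explicit and does not depend on the group. We do not prove either conjecture for arbitrary klt singularities. The exact reach of the method is given by Theorem~\ref{mt:general}.

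\subsection{}
We begin with the computation of the two invariants. Fix a reduced expression $w=t_1\cdots t_n$. Call a position $i$ \emph{exceptional} if deleting $t_i$ does not leave a reduced expression of an element of $W^P$. The other positions index the Schubert divisors $D_i$ of $X_{w,P}$. In Section~\ref{s:exceptional} we attach to each exceptional $i$ two positions $j(i)<i<k(i)\leq n+1$ and a positive Cartan integer $c_i$. Given $D=\sum d_iD_i$ with $0\leq d_i\leq 1$, the linear system
\begin{equation}\label{e:system}
\begin{aligned}
c_i\,a_i&=a_{j(i)}+a_{k(i)} &&\text{for $i$ exceptional},\\
a_i&=1-d_i &&\text{for $i\leq n$ not exceptional},\\
a_{n+1}&=1
\end{aligned}
\end{equation}
has a unique solution.

For $\sigma\in\{0,1\}^n$ write $\sigma_{(m)}=t_1^{\sigma_1}\cdots t_m^{\sigma_m}$, and set
\begin{align*}
U_0(\sigma)&=\{m\mid \sigma_m=0,\ \sigma_{(m-1)}t_m>\sigma_{(m-1)}\},\\
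V_1(\sigma)&=\{m\mid \sigma_m=1,\ \sigma_{(m-1)}t_m<\sigma_{(m-1)}\}.
\end{align*}
For $x\in W^P$ with $x\leq w$, let $\mathcal S_x$ be the set of $\sigma$ with $\sigma_{(n)}\in xW_P$. Let $I_x$ be the set of positions at which some $\sigma\in\mathcal S_x$ vanishes.

\begin{mainthm}\label{mt:formula}
Let $p$ be a point of the cell $BxP/P$ in $X=X_{w,P}$, and suppose that $K_X+D$ is $\RR$-Cartier near $p$. Then
\[
\mld_p(X,D)=\ell(x)+\min_{\sigma\in\mathcal S_x}\Big(|V_1(\sigma)|+\sum_{i\in U_0(\sigma)}a_i\Big).
\]
If $D=0$, then $\ind_p(X)$ is the least common denominator of the $a_i$ with $i\in I_x$.
\end{mainthm}

\begin{remark}
Discrepancies of minuscule Schubert varieties were studied by Perrin \cite{Perrin}, and the minimal log discrepancies of square determinantal varieties were computed by Mallory \cite{Mallory}. The system \eqref{e:system} shows that in finite type a $\QQ$-Gorenstein point is canonical if there is no factor $G_2$, and is terminal in simply-laced types. See Corollary~\ref{c:terminal}.
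\end{remark}

\subsection{}
The minimum in Theorem~\ref{mt:formula} involves only some of the $a_i$, and denominators may cancel in the sum. Our main result says that this one number nevertheless controls all of the denominators.

\begin{mainthm}\label{mt:index}
Let $X$ be an $n$-dimensional Schubert variety of any Kac--Moody type, $n\geq1$, and suppose that $K_X$ is $\QQ$-Cartier near the closed point $p$. If $q$ is the denominator of $\mld_p(X)$, then
\[
\ind_p(X)\leq (8n^3q)^{\,n^{n+1}}.
\]
\end{mainthm}

\begin{remark}
Any such bound must grow at least doubly exponentially in $n$, even when $\mld_p(X)=1$. See Example~\ref{ex:sylvester}.
\end{remark}

\subsection{}
Next we allow a boundary. We abbreviate the ascending and descending chain conditions to ACC and DCC.

\begin{mainthm}\label{mt:acc}
Fix $n\geq1$ and a DCC set $\Gamma\subseteq[0,1]$. Consider all triples $(X,D,p)$ in which $X$ is an $n$-dimensional Kac--Moody Schubert variety, $D$ is a combination of Schubert divisors with coefficients in $\Gamma$, and $K_X+D$ is $\RR$-Cartier near the closed point $p$.
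\begin{enumerate}
\item The numbers $\mld_p(X,D)$ satisfy the ACC.
\item If $\Gamma\subseteq\QQ$, then for each $a\in\RR$ there is a positive integer $r=r(n,\Gamma,a)$ such that $r(K_X+D)$ is Cartier near $p$ whenever $\mld_p(X,D)=a$.
\end{enumerate}
\end{mainthm}

\subsection{}
The proofs of Theorems~\ref{mt:index} and~\ref{mt:acc} use just one property of Schubert varieties, which we now isolate.

\begin{defn}\label{d:resolution}
Let $N\geq0$ be an integer and $\epsilon\in(0,1)$ a rational number. An \emph{$(N,\epsilon)$-resolution} of a normal variety $X$ is a projective birational morphism $\pi\colon Z\to X$ from a smooth variety, together with a reduced simple normal crossing divisor $E$ on $Z$, such that
\begin{enumerate}
\item $E$ has at most $N$ components and contains every $\pi$-exceptional prime divisor;
\item there is a $\QQ$-divisor $\Delta\geq\epsilon E$ for which $(Z,\Delta)$ is klt and $-(K_Z+\Delta)$ is $\pi$-ample.
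\end{enumerate}
\end{defn}

\begin{mainthm}\label{mt:general}
Fix $n\geq 1$, $N$ and $\epsilon$. Let $X$ range over the normal $n$-dimensional varieties equipped with an $(N,\epsilon)$-resolution, and let $p$ range over their closed points.
\begin{enumerate}
\item If $K_X$ is $\QQ$-Cartier near $p$ and $\mld_p(X)$ has denominator $q$, then
\[
\ind_p(X)\leq\big(2(N+1)^2\lceil 2n/\epsilon\rceil\,q\big)^{(N+1)^{N+2}}.
\]
\item Let $\Gamma\subseteq[0,1]$ be a DCC set. Let $D$ range over the divisors supported on $\pi_*E$, with coefficients in $\Gamma$, for which $(X,D)$ is log canonical near $p$. Then the numbers $\mld_p(X,D)$ satisfy the ACC. If $\Gamma\subseteq\QQ$, the Cartier index of $K_X+D$ at $p$ is bounded in terms of $n,N,\epsilon,\Gamma$ and $\mld_p(X,D)$.
\end{enumerate}
\end{mainthm}

The reason behind this theorem is that the components of $E$ have degree bounded \emph{above} on the minimal extremal curves of $\pi$, although there is no bound below. This one-sided bound is enough to make a suitable integral approximation of the discrepancies relatively nef. The error of the approximation is then either zero or positive along the whole fibre over $p$. In the second case it shows up in the minimal log discrepancy.

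\begin{remark}
The counterexamples of \cite{NS26} have log resolutions with a single exceptional divisor. So condition (2) of Definition~\ref{d:resolution} cannot simply be omitted.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The log Fano structure on a Bott--Samelson variety is the one used by Anderson and Stapledon \cite{AS}, see also Kumar and Schwede \cite{KS}. The coroot relation underlying \eqref{e:system} is, in finite type and for $P=B$, the decomposition of non-cover inversions of Li, Rietsch and Yang \cite[Proposition~3.4]{LRY}. The description of Bott--Samelson fibres by subexpressions goes back to Deodhar \cite{Deodhar} and Gaussent \cite{Gaussent}. For surfaces, the monotonicity of log discrepancies in the self-intersection numbers is a standard tool, see \cite{Alexeev}. Diophantine approximation is familiar from the toric case \cite{Borisov,Ambro06} and from Shokurov's theory of complements.
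\end{remark}

\subsection{}
Section~\ref{s:notation} fixes notation and states the results that we quote. Section~\ref{s:exceptional} sets up the system \eqref{e:system}. In Section~\ref{s:mld} we realise each of its equations by a rational curve and deduce Theorem~\ref{mt:formula}. Section~\ref{s:index} contains the proofs of Theorem~\ref{mt:general}(1) and Theorem~\ref{mt:index}, and Section~\ref{s:acc} those of Theorem~\ref{mt:general}(2) and Theorem~\ref{mt:acc}. These two sections can be read directly after Section~\ref{s:notation}. Examples are collected in Section~\ref{s:examples}.

\section{Notation}\label{s:notation}

All varieties are quasi-projective over $\CC$. Our references are \cite{Kumar} for Kac--Moody groups and \cite{KM} for birational geometry.

\subsection{Roots and words}
Let $W_P$ be the Weyl group of $P$, and let $W^P$ be the set of shortest representatives of the cosets in $W/W_P$. The coroot of a real root $\gamma$ is written $\check\gamma$. We choose a weight $\rho$ that takes the value $1$ on every simple coroot.

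We fix $w\in W^P$ of length $n\geq1$ and a reduced expression $w=t_1\cdots t_n$. Let $\beta_i$ be the simple root of $t_i$, and put
\[
\gamma_i=t_nt_{n-1}\cdots t_{i+1}(\beta_i),\qquad 1\leq i\leq n.
\]
These are the $n$ distinct positive roots that $w$ makes negative. As $w\in W^P$, none of them is a combination of the simple roots of $W_P$.

\subsection{Bott--Samelson varieties}
For a simple reflection $t$, a \emph{line of type $t$} is a fibre of $G/B\to G/P_t$, where $P_t$ is the corresponding minimal parabolic subgroup. The Bott--Samelson variety $Z$ of our word is the variety of galleries $(g_0,\dots,g_n)$ in $G/B$ such that $g_0$ is the base point and $g_{i-1},g_i$ lie on a common line of type $t_i$. It is an iterated $\PP^1$-bundle of dimension $n$. The divisors $Z_i=\{g_{i-1}=g_i\}$ are the pull-backs of sections of the successive bundles, and $\partial Z=\sum Z_i$ has simple normal crossings.

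Sending a gallery to the image of $g_n$ in $G/P$ gives a $B$-equivariant birational morphism $\pi\colon Z\to X_{w,P}$. It maps $Z\setminus\partial Z$ isomorphically onto the open cell.

For a weight $\lambda$, let $L_\lambda$ be the pull-back under $g_n$ of the homogeneous line bundle on $G/B$ attached to $\lambda$. The sign is chosen so that its degree on a line with simple root $\beta$ is $\langle\lambda,\check\beta\rangle$. Thus $L_\rho$ is nef. We have the well-known formulae \cite{Demazure,Kumar}
\begin{equation}\label{e:BS}
L_\lambda\sim\sum_{i=1}^n\langle\lambda,\check\gamma_i\rangle Z_i,\qquad K_Z+\partial Z\sim-L_\rho .
\end{equation}
Indeed, let $f$ be the last bundle projection. Its relative tangent bundle is $L_{\beta_n}$, and restricting to a fibre and to the section gives $L_\lambda\sim\langle\lambda,\check\beta_n\rangle Z_n+f^*L_{t_n\lambda}$. Both formulae follow by induction on $n$.

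\begin{lemma}[cf. \cite{AS,KS}]\label{l:logFano}
The morphism $\pi\colon Z\to X_{w,P}$ with $E=\partial Z$ is an $(n,\frac12)$-resolution. With $E$ the sum of the exceptional prime divisors, it is an $(n-1,\frac12)$-resolution.
\end{lemma}

\begin{proof}
The divisor $Z_n$ is $f$-ample. By induction there is therefore an ample divisor $A=\sum e_iZ_i$ with all $e_i>0$. For small rational $\delta>0$ the coefficients of $\Delta=\partial Z-\delta A$ lie in $[\frac12,1)$, and $-(K_Z+\Delta)\sim_\QQ L_\rho+\delta A$ is ample. For the second assertion, $Z_1$ is not exceptional, because $t_2\cdots t_n$ is a reduced expression of an element of $W^P$.
\end{proof}

\subsection{Singularities of pairs}\label{s:pairs}
Suppose that $K_X+D$ is $\RR$-Cartier near a closed point $p$. Then $\mld_p(X,D)$ is the infimum of the log discrepancies of the prime divisors over $X$ with centre $\{p\}$.

Let $\pi\colon Z\to X$ be a projective birational morphism from a smooth $n$-dimensional variety to a normal variety. We use three standard results.
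\begin{itemize}
\item[(C)] If $(Z,\Delta)$ is klt, every $(K_Z+\Delta)$-negative extremal ray of $\overline{NE}(Z/X)$ is spanned by a curve $C$ with $-(K_Z+\Delta)\cdot C\leq2n$. If $-(K_Z+\Delta)$ is $\pi$-ample, then $\overline{NE}(Z/X)$ is generated by finitely many such rays. See \cite[Theorem~3.25]{KM} and \cite{Kawamata}.
\item[(F)] If $(Z,\Delta)$ is klt, $-(K_Z+\Delta)$ is $\pi$-ample and $L$ is a $\pi$-nef Cartier divisor, then $bL$ is $\pi$-free for all $b\gg0$. See \cite[Theorem~3.24]{KM}.
\item[(N)] If $\Theta$ is an $\RR$-divisor such that $-\Theta$ is $\pi$-nef and $\pi_*\Theta\geq0$, then $\Theta\geq0$. Moreover, a fibre of $\pi$ that meets $\Supp\Theta$ is contained in it. See \cite[Lemma~3.39]{KM} and \cite[Lemma~3.6.2]{BCHM}.
\end{itemize}
The second sentence of (N) holds because the fibres are connected. If it failed, some contracted curve would meet $\Supp\Theta$ without lying in it.

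Now let $(\pi,E)$ be an $(N,\epsilon)$-resolution, let $D$ be supported on $\pi_*E$, and suppose that $K_X+D$ is $\RR$-Cartier near $p$. Definition~\ref{d:resolution} is preserved when $X$ is replaced by an open subset. To \emph{localise at $p$} means to shrink $X$ around $p$ until $K_X+D$ is $\RR$-Cartier and every remaining component $E_1,\dots,E_m$ of $E$ meets $\pi^{-1}(p)$. The log discrepancies $a_j$ of the $E_j$ are then given by
\begin{equation}\label{e:disc}
K_Z+E=\pi^*(K_X+D)+\sum_{j=1}^m a_jE_j .
\end{equation}
For $J\subseteq\{1,\dots,m\}$, possibly empty, let $E_J^\circ$ be the set of points lying on exactly those $E_j$ with $j\in J$. Put
\[
\mu_J=n-|J|-\dim\big(E_J^\circ\cap\pi^{-1}(p)\big)\in\{0,\dots,n\},
\]
and put $\mu_J=\infty$ if the intersection is empty.

\begin{lemma}\label{l:basic}
After localising at $p$, the following hold.
\begin{enumerate}
\item If all $a_j\geq0$, then $\mld_p(X,D)=\min_J\big(\mu_J+\sum_{j\in J}a_j\big)$.
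\item For a positive integer $r$, the divisor $r(K_X+D)$ is Cartier near $p$ if and only if all $ra_j$ are integers.
\item If $D=0$, then all $a_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be a prime divisor over $Z$ whose centre has codimension $c$ and generic point in $E_J^\circ$. Near that generic point, complete the $E_j$ with $j\in J$ to a normal crossing divisor with $c$ components through the centre. This divisor is log canonical, and each of its components has order at least $1$ along $F$. Hence the log discrepancy of $F$ with respect to $(X,D)$ is at least
\begin{equation}\label{e:lower}
c-|J|+\sum_{j\in J}a_j .
\end{equation}
The blow-up of the centre attains this value. Now minimise over all centres contained in $\pi^{-1}(p)$.

(2) The condition is necessary by \eqref{e:disc}. If it holds, then $L=r\pi^*(K_X+D)$ is an integral divisor that is numerically trivial over $X$. By (F), both $bL$ and $(b+1)L$ are pull-backs of line bundles on $X$ for large $b$. So $L$ is such a pull-back, and $\pi_*L=r(K_X+D)$ is Cartier.

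(3) The divisor $\Theta=\Delta-E+\sum a_jE_j$ is numerically equivalent to $K_Z+\Delta$ over $X$, and $\pi_*\Theta=\pi_*\Delta\geq0$. Hence $\Theta\geq0$ by (N). The coefficients of $\Delta$ are less than $1$, so $a_j>0$.
\end{proof}

\section{The exceptional inversions}\label{s:exceptional}

In this section we define the data $j(i)$, $k(i)$ and $c_i$ that enter \eqref{e:system}. The main point is the three-term relation of Proposition~\ref{p:relation}. It yields a minimum principle, Lemma~\ref{l:minimum}, from which the system is seen to be uniquely solvable.

\begin{defn}\label{d:jk}
Let $\Exc\subseteq\{1,\dots,n\}$ be the set of exceptional positions, and let $i\in\Exc$. Consider the word obtained from $t_1\cdots t_n$ by deleting $t_i$. If this word is reduced, then its product is not in $W^P$, and we append a simple reflection $t_{n+1}\in W_P$ that makes it non-reduced. In that case we write $\beta_{n+1}$ for its simple root and put $\gamma_{n+1}=-\beta_{n+1}$.

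In either case we now have a non-reduced word. Choose a non-reduced consecutive subword that is minimal under inclusion. Let $j(i)$ and $k(i)$ be the original positions of its first and last letters, and put $c_i=\langle\gamma_i,\check\gamma_{j(i)}\rangle$.
\end{defn}

The appended letter may depend on $i$. The word $t_1\cdots t_nt_{n+1}$ is reduced because $w\in W^P$. So the chosen subword must straddle the deleted letter, that is, $j(i)<i<k(i)$. We fix these choices once and for all.

The next statement extends the decomposition in \cite[Proposition~3.4]{LRY} to Kac--Moody types and to parabolic quotients.

\begin{prop}\label{p:relation}
For $i\in\Exc$, the integer $c_i$ is positive and
\[
c_i\,\check\gamma_i=\check\gamma_{j(i)}+\check\gamma_{k(i)} .
\]
\end{prop}

\begin{proof}
Write $j=j(i)$ and $k=k(i)$. Put $v'=t_{j+1}\cdots t_{i-1}$, $v''=t_{i+1}\cdots t_{k-1}$ and $v=v'v''$. By minimality, the words for $t_jv$ and $vt_k$ are reduced, while the word for $t_jvt_k$ is not. The exchange condition gives $t_jv=vt_k$. Since $vt_k>v$, this means that
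\begin{equation}\label{e:v}
v(\beta_k)=\beta_j .
\end{equation}
Let $\theta=v''(\beta_k)=(v')^{-1}(\beta_j)$ and $u=t_n\cdots t_{i+1}$. Then
\[
\gamma_i=u(\beta_i),\qquad \gamma_j=ut_i(\theta),\qquad \gamma_k=-u(\theta),
\]
where the last formula also holds for $k=n+1$. Hence $\check\gamma_j+\check\gamma_k=-\langle\beta_i,\check\theta\rangle\check\gamma_i$, and $-\langle\beta_i,\check\theta\rangle=\langle\gamma_i,\check\gamma_j\rangle=c_i$.

Choose a dominant weight $\lambda$ that vanishes on exactly those simple coroots which belong to $W_P$. Put $h_m=\langle\lambda,\check\gamma_m\rangle$. Then
\begin{equation}\label{e:h}
h_1,\dots,h_n>0,\qquad h_{n+1}=0,\qquad c_ih_i=h_{j(i)}+h_{k(i)}.
\end{equation}
In particular $c_i>0$.
\end{proof}

Call a set $I\subseteq\{1,\dots,n\}$ \emph{closed} if $j(i),k(i)\in I\cup\{n+1\}$ for all $i\in I\cap\Exc$.

\begin{lemma}\label{l:minimum}
Let $I$ be closed, and let $y_i$ be real numbers indexed by $I\cup\{n+1\}$. Suppose that $y_i\geq0$ for $i\notin\Exc$, and that $c_iy_i\geq y_{j(i)}+y_{k(i)}$ for $i\in I\cap\Exc$. Then all $y_i\geq0$.
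\end{lemma}

\begin{proof}
Suppose that $\tau=\min_{i\in I}y_i/h_i$ is negative, and let $i$ be the smallest position attaining it. Then $i\in\Exc$. We have $y_{k(i)}\geq\tau h_{k(i)}$. Also $y_{j(i)}>\tau h_{j(i)}$, since $j(i)<i$. By \eqref{e:h} it follows that $c_iy_i>\tau c_ih_i$, a contradiction.
\end{proof}

\begin{cor}\label{c:unique}
The system \eqref{e:system} has a unique solution, and this solution is non-negative. For a closed set $I$, the equations indexed by $I\cup\{n+1\}$ already determine the $a_i$ with $i\in I$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:minimum} to a solution of the homogeneous equations and to its negative. This shows that each of these square systems is non-singular. A further application of the lemma gives non-negativity.
\end{proof}

\section{The minimal log discrepancies of $X_{w,P}$}\label{s:mld}

In this section $X=X_{w,P}$, and $\pi\colon Z\to X$ is the Bott--Samelson resolution. We show that \eqref{e:system} computes the log discrepancies of the $Z_i$, and then prove Theorem~\ref{mt:formula}.

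If $i\notin\Exc$, then $\pi(Z_i)$ is the Schubert divisor $D_i$. The remaining $Z_i$ are contracted by $\pi$ along the following curves.

\begin{prop}\label{p:curve}
Let $i\in\Exc$, and let $z$ be a point of $Z_i$ lying on no other $Z_m$. There is a complete curve $C$ through $z$, contracted by $\pi$, such that for $1\leq m\leq n$
\[
Z_m\cdot C=\begin{cases}-c_i&\text{if } m=i,\\ 1&\text{if } m=j(i)\text{ or }m=k(i),\\ 0&\text{otherwise.}\end{cases}
\]
Moreover, $L_\rho\cdot C=0$ if $k(i)\leq n$, and $L_\rho\cdot C=1$ if $k(i)=n+1$.
\end{prop}

\begin{proof}
Write $z=(g_0,\dots,g_n)$, $j=j(i)$ and $k=k(i)$. For $j\leq m<k$, let $v_m$ be the product $t_{j+1}\cdots t_m$ with $t_i$ left out. After removal of the repetition $g_{i-1}=g_i$, the gallery $(g_j,\dots,g_{k-1})$ has reduced type and no repetitions. It is therefore a translate of the standard gallery of that type. So there is $g\in G$ with $g_m=gv_mB$ for $j\leq m<k$.

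Let $H$ be the conjugate by $g$ of the subgroup generated by the root subgroups of $\pm\beta_j$. Let $B_H$ be its Borel subgroup corresponding to $\beta_j$. Since $t_jv_m>v_m$, the root $v_m^{-1}(\beta_j)$ is positive. Hence the stabiliser in $H$ of each of $g_j,\dots,g_{k-1}$ is $B_H$.

The orbit $Hg_j$ is the line of type $t_j$ through $g_j$. By \eqref{e:v}, the orbit $Hg_{k-1}$ is the line of type $t_k$ through $g_{k-1}$. We therefore obtain a curve $C\cong H/B_H$ in $Z$, given by
\[
hB_H\longmapsto(g_0,\dots,g_{j-1},\,hg_j,\dots,hg_{k-1},\,g_k,\dots,g_n).
\]
If $k\leq n$, the last entry is constant along $C$. If $k=n+1$, it runs once through a line of type $t_{n+1}\in W_P$. In both cases $\pi$ contracts $C$. Also $L_\lambda\cdot C$ equals $0$ in the first case and $\langle\lambda,\check\beta_{n+1}\rangle$ in the second.

The curve is disjoint from $Z_m$ for $m\neq i,j,k$. The point $hg_j$ parametrises its line isomorphically, so the equation $hg_j=g_{j-1}$ has one simple solution and $Z_j\cdot C=1$. Likewise $Z_k\cdot C=1$ if $k\leq n$. Substituting into the first formula of \eqref{e:BS}, we find in both cases that
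\[
\big\langle\lambda,\ \check\gamma_j+\check\gamma_k+(Z_i\cdot C)\,\check\gamma_i\big\rangle=0\qquad\text{for all }\lambda .
\]
Thus $Z_i\cdot C=-c_i$ by Proposition~\ref{p:relation}.
\end{proof}

To describe the fibres of $\pi$, we complement the sets $U_0(\sigma)$ and $V_1(\sigma)$ of the introduction by
\begin{align*}
U_1(\sigma)&=\{m\mid \sigma_m=1,\ \sigma_{(m-1)}t_m>\sigma_{(m-1)}\},\\
V_0(\sigma)&=\{m\mid \sigma_m=0,\ \sigma_{(m-1)}t_m<\sigma_{(m-1)}\}.
\end{align*}
Let $Z^\sigma$ be the set of galleries with $g_m\in B\sigma_{(m)}B/B$ for all $m$. Let $Z_J^\circ$ denote the strata of $\partial Z$, as in Section~\ref{s:pairs}.

\begin{lemma}[cf. \cite{Deodhar,Gaussent}]\label{l:fibre}
Let $p\in BxP/P$. The sets $Z^\sigma$ partition $Z$. The intersection $Z^\sigma\cap Z_J^\circ\cap\pi^{-1}(p)$ is non-empty if and only if $\sigma\in\mathcal S_x$ and $U_0(\sigma)\subseteq J\subseteq U_0(\sigma)\cup V_0(\sigma)$. In that case its dimension is
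\[
n-|J|-|V_1(\sigma)|-\ell(x).
\]
\end{lemma}

\begin{proof}
Suppose that $g_{m-1}$ lies in the cell of $v\in W$. The line of type $t_m$ through $g_{m-1}$ has exactly one point in the cell of the shorter of $v$ and $vt_m$. Its other points lie in the cell of the longer one. So the $Z^\sigma$ partition $Z$, and the choices for $g_m$ in $Z^\sigma$ are as follows.
\begin{itemize}
\item If $m\in U_0$, then $g_m=g_{m-1}$.
\item If $m\in U_1$, then $g_m$ lies in an affine line not containing $g_{m-1}$.
\item If $m\in V_0$, then $g_m$ lies in an affine line containing $g_{m-1}$.
\item If $m\in V_1$, then $g_m$ is uniquely determined and differs from $g_{m-1}$.
\end{itemize}
Hence $Z^\sigma\cap Z_J^\circ$ is non-empty exactly when $U_0\subseteq J\subseteq U_0\cup V_0$. Its dimension is then
\[
|U_1|+|V_0\setminus J|=n-|J|-|V_1|.
\]
This set is $B$-stable, and $\pi$ maps it onto the single $B$-orbit $B\sigma_{(n)}P/P$. That orbit contains $p$ exactly when $\sigma\in\mathcal S_x$, and then it has dimension $\ell(x)$.
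\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:formula}]
By Lemma~\ref{l:fibre}, the divisor $Z_i$ meets $\pi^{-1}(p)$ if and only if $i\in I_x$. Localise at $p$, so that these are the remaining components of $\partial Z$. Let $a_i'$ be their log discrepancies, and put $a'_{n+1}=1$. For $i\in I_x\setminus\Exc$ we have $a'_i=1-d_i$.

For $i\in I_x\cap\Exc$, apply Proposition~\ref{p:curve} to a point $z$ over the chosen neighbourhood of $p$. The curve $C$ then lies entirely over this neighbourhood. It meets $Z_{j(i)}$, and it meets $Z_{k(i)}$ if $k(i)\leq n$. Thus $I_x$ is closed. Intersecting \eqref{e:disc} with $C$ and using \eqref{e:BS} gives
\[
-L_\rho\cdot C=\sum_{m\in I_x}a'_m\,Z_m\cdot C .
\]
This says that $c_ia'_i=a'_{j(i)}+a'_{k(i)}$. By Corollary~\ref{c:unique} we conclude that $a_i'=a_i\geq0$ for $i\in I_x$.

Lemmas~\ref{l:basic}(1) and~\ref{l:fibre} now show that $\mld_p(X,D)$ is the minimum of
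\[
\ell(x)+|V_1(\sigma)|+\sum_{i\in J}a_i
\]
over $\sigma\in\mathcal S_x$ and $U_0(\sigma)\subseteq J\subseteq U_0(\sigma)\cup V_0(\sigma)$. As the $a_i$ are non-negative, we may take $J=U_0(\sigma)$. The statement about the index is Lemma~\ref{l:basic}(2), which applies by Lemma~\ref{l:logFano}.
\end{proof}

\begin{cor}\label{c:terminal}
Suppose that $K_X$ is $\QQ$-Cartier near $p\in BxP/P$, and take $D=0$ in \eqref{e:system}.
\begin{enumerate}
\item $X$ is canonical near $p$ if and only if $a_i\geq1$ for all $i\in I_x\cap\Exc$. It is terminal near $p$ if and only if these inequalities are strict.
\item If $G$ is of finite or untwisted affine type, with no factor $G_2$ or $G_2^{(1)}$, then $X$ is canonical near $p$.
\item If $G$ is of simply-laced finite type, then $X$ is terminal and Gorenstein near $p$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The conditions are clearly necessary. If $a_i\geq1$ for all $i\in I_x$, then \eqref{e:lower} shows that, over a neighbourhood of $p$, every divisor exceptional over $Z$ has log discrepancy at least $2$. So they are sufficient.

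(2) In these types $c_i\leq2$. The numbers $y_i=a_i-1$ satisfy
\[
c_iy_i=y_{j(i)}+y_{k(i)}+2-c_i
\]
for $i\in\Exc$ and vanish for $i\notin\Exc$. By Lemma~\ref{l:minimum} they are non-negative.

(3) Here $c_i=1$, as $\gamma_i$ and $\gamma_{j(i)}$ are distinct positive roots. So $a_i=a_{j(i)}+a_{k(i)}\geq2$ for $i\in\Exc$. Both summands are smaller than $a_i$. Running through the $a_i$ in increasing order, we see that they are all integers.
\end{proof}

For Schubert varieties that are $\QQ$-Gorenstein everywhere, the Gorenstein assertion in (3) is due to Li, Rietsch and Yang \cite[Theorem~1]{LRY}.

\section{The Cartier index}\label{s:index}

From now on $X$ is any normal $n$-dimensional variety with an $(N,\epsilon)$-resolution $(\pi,E)$, and $E_1,\dots,E_m$ are the components of $E$. We put
\[
E_0=-(K_Z+E),\qquad a_0=1,\qquad M=\lceil2n/\epsilon\rceil .
\]
Writing $\equiv$ for numerical equivalence over $X$, equation \eqref{e:disc} becomes
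\begin{equation}\label{e:trivial}
\sum_{j=0}^m a_jE_j\equiv0 .
\end{equation}
Both this section and the next rest on the following one-sided bound.

\begin{lemma}\label{l:onesided}
The cone $\overline{NE}(Z/X)$ is generated by a finite set $\mathcal C$ of curves such that $E_j\cdot C\leq M$ for all $C\in\mathcal C$ and $0\leq j\leq m$.
\end{lemma}

\begin{proof}
By (C) the cone has finitely many extremal rays, and each is spanned by a curve. In each ray choose a curve $C$ of least degree with respect to a fixed $\pi$-ample Cartier divisor. By (C) and this minimality, $-(K_Z+\Delta')\cdot C\leq2n$ for \emph{every} klt pair $(Z,\Delta')$.

Taking $\Delta'=(1-\eta)E$ and letting $\eta\to0$ gives $E_0\cdot C\leq2n$. For $j\geq1$, take $\Delta'=\Delta-\epsilon E_j$, which is effective. Since $-(K_Z+\Delta)\cdot C>0$, we obtain $\epsilon E_j\cdot C\leq2n$.
\end{proof}

The numbers $E_j\cdot C$ may be very negative, but by \eqref{e:trivial} this happens only when $a_j$ is small compared with the largest $a_i$. We shall approximate a multiple of $(a_0,\dots,a_m)$ by an integer vector in such a way that these small entries are rounded down to zero.

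\begin{prop}\label{p:approx}
Suppose that $K_X$ is $\QQ$-Cartier and $D=0$, and localise at $p$. Let $Q\geq2(m+1)^2M$ be an integer. Then there are integers $b_0,\dots,b_m$ with
\[
1\leq b_0\leq Q^{(m+1)^{m+2}}
\]
such that the divisor $\Theta=\sum_{j=1}^m(b_0a_j-b_j)E_j$ has coefficients in $[0,2/Q]$, and $-\Theta$ is $\pi$-nef.
\end{prop}

\begin{proof}
All $a_j$ are positive by Lemma~\ref{l:basic}(3). Let $A=\max_{0\leq j\leq m}a_j$ and $u_j=a_j/A\in(0,1]$. For $C\in\mathcal C$, Lemma~\ref{l:onesided} and \eqref{e:trivial} give
\[
-u_j\,E_j\cdot C=\sum_{i\neq j}u_i\,E_i\cdot C\leq mM .
\]
Together with $E_j\cdot C\leq M$, this yields
\begin{equation}\label{e:twosided}
|E_j\cdot C|\leq(m+1)M/u_j .
\end{equation}

\emph{Step 1: a gap among the $u_j$.} Define $\delta_0=1$ and $\delta_{k+1}=(\delta_k/Q)^{m+1}$. At most $m$ of the numbers $u_0,\dots,u_m$ are less than $1$. So one of the intervals $[\delta_{k+1},\delta_k)$ with $0\leq k\leq m$ contains none of them. Fix such a $k$, and put $\delta=\delta_k$ and $\eta=\delta/Q$. Every index $j$ is now either \emph{large}, meaning that $u_j\geq\delta$, or \emph{small}, meaning that $u_j<\eta^{m+1}$.

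\emph{Step 2: approximation.} The number $1/\eta$ is an integer, and one of the $u_j$ equals $1$. Dirichlet's theorem, applied to the other $m$ numbers, gives integers $t,b_0,\dots,b_m$ such that
\[
1\leq t\leq\eta^{-m},\qquad |e_j|\leq\eta,\qquad\text{where } e_j=b_j-tu_j .
\]
As $\eta<\frac12$, the integer $b_j$ is the one nearest to $tu_j$. This has three consequences.
\begin{enumerate}
\item[(i)] We have $0\leq b_j\leq t$ for all $j$, and $b_j=t$ for some $j$.
\item[(ii)] If $j$ is small, then $tu_j<\eta$, so that $b_j=0$ and $e_j<0$.
\item[(iii)] If $j\geq1$ and $E_j$ is not exceptional, then $a_j=1$, so that $b_j=b_0$.
\end{enumerate}

\emph{Step 3: nefness.} Let $L=\sum_{j=0}^mb_jE_j$ and $C\in\mathcal C$. By \eqref{e:trivial} we have $L\cdot C=\sum_j e_j\,E_j\cdot C$. For large $j$, the bound \eqref{e:twosided} gives
\[
e_j\,E_j\cdot C\geq-(m+1)M/Q .
\]
For small $j$, property (ii) and Lemma~\ref{l:onesided} give $e_j\,E_j\cdot C\geq-\eta M\geq-M/Q$. Hence
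\[
L\cdot C\geq-(m+1)^2M/Q\geq-\tfrac12 .
\]
But $L\cdot C$ is an integer. So $L$ is $\pi$-nef.

By \eqref{e:trivial} we have $L\equiv-\Theta$, and by (iii) the divisor $\Theta$ is $\pi$-exceptional. Thus $\Theta\geq0$ by (N). In other words, $b_j\leq b_0a_j$ for all $j$.

\emph{Step 4: the estimates.} If $b_0=0$, then all $b_j$ vanish, contradicting (i). Hence $b_0\geq1$. By (ii) the index $0$ is large, that is, $A=1/u_0\leq1/\delta$. Since $u_j=u_0a_j$, we get
\[
b_0a_j-b_j=e_0a_j-e_j\leq\eta(A+1)\leq2/Q .
\]
Finally, $b_0\leq t\leq1/\delta_{k+1}\leq1/\delta_{m+1}=Q^s$, where
\[
s=\sum_{i=1}^{m+1}(m+1)^i\leq(m+1)^{m+2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:general}(1)]
Localise at $p$, and apply Proposition~\ref{p:approx} with $Q=2(N+1)^2Mq$. Choose $J$ attaining the minimum in Lemma~\ref{l:basic}(1). Then
\[
\sum_{j\in J}(b_0a_j-b_j)=b_0\mld_p(X)-b_0\mu_J-\sum_{j\in J}b_j\ \in\ \tfrac1q\ZZ .
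\]
The terms on the left are non-negative, and their sum is at most $2m/Q<1/q$. So they all vanish.

Since $\mu_J$ is finite, $E_J^\circ$ contains a point of $\pi^{-1}(p)$. We have just shown that this point is not in $\Supp\Theta$. By (N), the fibre $\pi^{-1}(p)$ is therefore disjoint from $\Supp\Theta$. Every $E_j$ with $j\geq1$ meets this fibre, so $\Theta=0$. Hence all the $b_0a_j$ are integers, and Lemma~\ref{l:basic}(2) gives
\[
\ind_p(X)\leq b_0\leq Q^{(N+1)^{N+2}}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:index}]
By Lemma~\ref{l:logFano}, we may apply Theorem~\ref{mt:general}(1) with $N=n-1$ and $\epsilon=\frac12$. Then $M=4n$ and $Q=8n^3q$.
\end{proof}

\section{The ascending chain condition}\label{s:acc}

In the previous section we compared the vector of log discrepancies with a rational approximation to it. We now compare it with the corresponding vector of a different variety.

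We need the following special case of Higman's lemma \cite{Higman}. Let $\mathcal V_1,\mathcal V_2,\dots$ be finite subsets of $\ZZ_{\geq0}^{m+1}$. Then there are indices $k<l$ such that every vector of $\mathcal V_k$ is less than or equal, coordinate by coordinate, to some vector of $\mathcal V_l$.

\begin{prop}\label{p:compare}
Let $(X_k,D_k,p_k)$, for $k\geq1$, be a sequence as in Theorem~\ref{mt:general}(2), with $n,N,\epsilon,\Gamma$ fixed. Localise each $X_k$ at $p_k$, and let $\mathbf a^k=(a^k_j)$ be the resulting vector of log discrepancies. Then there are $k<l$ such that
\[
\mathbf a^l=\mathbf a^k\qquad\text{or}\qquad\mld_{p_l}(X_l,D_l)<\mld_{p_k}(X_k,D_k).
\]
They can be chosen so that, in the first case, the two minimal log discrepancies are equal.
\end{prop}

\begin{proof}
Write $\pi_k\colon Z^k\to X_k$ and $E^k$ for the resolutions. After passing to a subsequence, we may assume that the following do not depend on $k$: the number $m$ of components of $E^k$, the set of $j\geq 1$ for which $E^k_j$ is exceptional, and the function $J\mapsto\mu_J$.

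If $j\geq1$ and $E^k_j$ is not exceptional, then $1-a_j^k\in\Gamma\cup\{0\}$. Since $\Gamma$ satisfies the DCC, we may also assume that $a^k_j$ is non-increasing in $k$ for each such $j$. All $a_j^k$ are non-negative because the pairs are log canonical.

Let $\mathcal C_k$ be the set of curves given by Lemma~\ref{l:onesided}, and put
\[
\mathcal V_k=\big\{(M-E^k_j\cdot C)_{0\leq j\leq m}\ \big|\ C\in\mathcal C_k\big\}\subseteq\ZZ_{\geq0}^{m+1}.
\]
Choose $k<l$ by Higman's lemma. Then for every $C\in\mathcal C_k$ there is $C'\in\mathcal C_l$ with $E^k_j\cdot C\geq E^l_j\cdot C'$ for all $j$. Using \eqref{e:trivial} on $Z^l$, we obtain
\[
\sum_{j=0}^ma^l_j\,E^k_j\cdot C\ \geq\ \sum_{j=0}^ma^l_j\,E^l_j\cdot C'=0 .
\]
Now consider the divisor
\[
\Theta=\sum_{j=1}^m(a^k_j-a^l_j)E^k_j
\]
on $Z^k$. By \eqref{e:trivial} on $Z^k$ and the equality $a_0^k=a_0^l$, the inequality above says that $-\Theta$ is $\pi_k$-nef. Its push-forward $(\pi_k)_*\Theta$ is effective by our choice of subsequence. So $\Theta\geq0$ by (N).

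If $\Theta=0$, then $\mathbf a^l=\mathbf a^k$, and the minimal log discrepancies agree by Lemma~\ref{l:basic}(1). Otherwise $\Supp\Theta$ meets $\pi_k^{-1}(p_k)$, and hence contains it. Every $J$ with $\mu_J<\infty$ then contains an index $j$ with $a^l_j<a^k_j$. By Lemma~\ref{l:basic}(1), the minimal log discrepancy decreases strictly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:general}(2) and Theorem~\ref{mt:acc}]
Proposition~\ref{p:compare} rules out a strictly increasing sequence of minimal log discrepancies. This proves the ACC.

It also rules out an infinite sequence with constant minimal log discrepancy and pairwise distinct vectors $\mathbf a^k$. So only finitely many vectors occur for a given value of $\mld_p(X,D)$. If $\Gamma\subseteq\QQ$, then $K_X+D$ is an $\RR$-Cartier $\QQ$-divisor near $p$, hence is $\QQ$-Cartier, and these vectors are rational. By Lemma~\ref{l:basic}(2), a common denominator $r$ of all their entries makes $r(K_X+D)$ Cartier near $p$. This proves Theorem~\ref{mt:general}(2).

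The pairs in Theorem~\ref{mt:acc} are log canonical near $p$, since the proof of Theorem~\ref{mt:formula} shows that $a_i\geq 0$ is the log discrepancy of $Z_i$ for $i\in I_x$. By Lemma~\ref{l:logFano}, Theorem~\ref{mt:general}(2) applies to them with $N=n$ and $\epsilon=\frac12$.
\end{proof}

\section{Examples}\label{s:examples}

Throughout this section $D=0$, and $p$ is the base point of $G/P$, so that $x=e$.

\begin{example}
Let $G/P$ be the Grassmannian of planes in $\CC^4$, and let $w=s_1s_3s_2$. Then $X_{w,P}$ is the cone over a smooth quadric surface. Only the third position is exceptional. We may take $t_4=s_3$, which gives $j(3)=2$, $k(3)=4$ and $c_3=1$. Hence $(a_1,a_2,a_3)=(1,1,2)$. The minimum in Theorem~\ref{mt:formula} is attained at $\sigma=(1,1,0)$. We recover $\mld_p=2$ and $\ind_p=1$ for the ordinary double point.
\end{example}

\begin{example}[Rank two]\label{ex:rank2}
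Take the Cartan matrix
\[
\begin{pmatrix}2&-c\\-c&2\end{pmatrix},\qquad c\geq2,
\]
with simple reflections $s,t$, and let $W_P=\{e,t\}$. Let $w$ be the alternating word of length $n\geq2$ ending in $s$. There is just one Schubert divisor, and it generates the class group. So $X=X_{w,P}$ is $\QQ$-factorial.

Here $\Exc=\{2,\dots,n\}$, and \eqref{e:system} reads
\[
c\,a_i=a_{i-1}+a_{i+1},\qquad a_1=a_{n+1}=1 .
\]
Define $f_0=0$, $f_1=1$ and $f_{i+1}=cf_i-f_{i-1}$. The solution is
\[
a_i=(f_{i-1}+f_{n+1-i})/f_n .
\]
For fixed $n$, the positive number $a_2$ tends to $0$ as $c\to\infty$. Thus the index is unbounded in every dimension $n\geq2$. In low dimensions Theorem~\ref{mt:formula} gives the following values.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
n&(a_1,\dots,a_n)&\text{a minimising }\sigma&\mld_p(X)&\ind_p(X)\\\hline
2&\big(1,\frac2c\big)&(1,0)&\frac2c&\frac{c}{\gcd(2,c)}\\
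3&\big(1,\frac1{c-1},\frac1{c-1}\big)&(0,1,0)&\frac c{c-1}&c-1\\
4&\big(1,\frac c{c^2-2},\frac2{c^2-2},\frac c{c^2-2}\big)&(1,0,0,0)&\frac{2c}{c^2-2}&\frac{c^2-2}{\gcd(2,c)}
\end{array}
\]
Each row gives an infinite strictly decreasing sequence of minimal log discrepancies. So the ACC in Theorem~\ref{mt:acc} cannot be improved to finiteness.
\end{example}

\begin{example}[Doubly exponential index]\label{ex:sylvester}
Let $e_1=2$ and $e_{i+1}=e_1\cdots e_i+1$ be Sylvester's sequence. For $k\geq2$ put
\[
(n_1,\dots,n_k)=(e_1,\dots,e_{k-1},\,e_k-1),
\]
so that $\sum_i1/n_i=1$. Let $X$ be the product of the $k$ surfaces of Example~\ref{ex:rank2} with $c=2n_1,\dots,2n_k$. This is a Schubert variety of dimension $2k$ for a block-diagonal Cartan matrix. Applying Theorem~\ref{mt:formula} to the concatenated word gives
\[
\mld_p(X)=\sum_{i=1}^k\frac1{n_i}=1,\qquad \ind_p(X)=\operatorname{lcm}(n_1,\dots,n_k)=e_k-1\geq2^{2^{k-2}} .
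\]
Thus the index can be much larger than the denominator of the minimal log discrepancy, and the bound in Theorem~\ref{mt:index} cannot be replaced by a singly exponential one.
\end{example}

\end{document}
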